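\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\Hp}{\mathrm H_p}
\newcommand{\wo}{w_{\rm out}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\hyp}[2]{\begin{itemize}\item[\bf(H#1)] #2\end{itemize}}

\title[Limit measures for the Helmholtz equation]{Limit measures for the Helmholtz equation:\\ the exact regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
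\subjclass[2020]{35J05, 35J10, 35Q40, 81Q20}
\keywords{Helmholtz equation, semiclassical measure, rough potential, Osgood condition}

\begin{document}

\begin{abstract}
We consider the high frequency Helmholtz equation with a source concentrating at one point. For a $C^\infty$ non-trapping potential, J.-F. Bony proved that the solution has a unique limit measure, given by geometrical optics, if almost no ray returns to the source. We find the exact regularity that this theorem requires.

For $C^1$ potentials and sources in the Agmon--H\"ormander space, every limit measure is an outgoing solution of the Liouville equation with the expected source term. In dimension $n\geq2$, the limit is unique for all such potentials of class $C^{1,\omega}$ if and only if $\int_0^1(r\omega(r))^{-1/2}dr=\infty$. When the integral is finite, we construct a potential which satisfies the virial condition and has a continuum of limit measures.
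\end{abstract}

\maketitle

\section{Introduction.}

Let $u_h$ be the outgoing solution in $\R^n$, $n\geq1$, of
\[
\Big(-\frac{h^2}{2}\Delta+V(x)-E\Big)u_h=h^{-n/2}S\Big(\frac xh\Big),
\]
where $E=E_0+hE_1+o(h)$, $E_0>0$ and $\im E\geq0$. We call \emph{limit measure} any measure $\mu$ on $\R^{2n}$ such that, along some sequence $h\to0$,
\[
h\<\Op(q)u_h,u_h\>\longrightarrow\<q,\mu\>\qquad\text{for all }q\in C_0^\infty(\R^{2n}).
\]
Geometrical optics predicts that there is only one, that it lives on the energy surface, that it has no incoming part, and that
\[
\big(\xi\cdot\partial_x-\nabla V(x)\cdot\partial_\xi+2\im E_1\big)\mu=(2\pi)^{1-n}|\widehat S(\xi)|^2\,\delta_{x=0}\,\delta_{\frac12\xi^2+V(0)=E_0}.
\]
This prediction makes sense as soon as $\nabla V$ is continuous and $\widehat S$ has an $L^2$ trace on spheres. We determine how much of it is true in that generality.

The problem goes back to Benamou, Castella, Katsaounis and Perthame \cite{BCKP}; see \cite{CPR,WZ} for sources carried by submanifolds and \cite{Fo} for a flat interface. For a point source and a variable potential, two theorems are closest to ours. Wang \cite{Wa} proves the prediction for $V\in C^2$ under a virial condition, which prevents any ray from coming back to the source. Bony \cite[Th\'eor\`eme 2.1]{Bo} only assumes that $E_0$ is non-trapping and that the returning directions form a null set, and he shows that the last assumption cannot simply be dropped. His proof uses Lagrangian distributions and needs $V$ and $\widehat S$ to be $C^\infty$. Royer \cite{Ro1,Ro2,Ro3} extended it, still for smooth data, to variable absorption and to sources on submanifolds; we do not consider these extensions. The weak limit of $u_h$ at the scale $h$ was studied for smooth potentials by Castella \cite{Ca} and by Castella and Klak \cite{CK}. Uniform Besov bounds are due to Perthame and Vega \cite{PV} and, for non-trapping $C^2$ potentials, to Castella and Jecko \cite{CJ}.

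Away from the source, a good deal is known about rough potentials. The homogeneous Liouville equation holds for $V\in C^1$ (Lions and Paul \cite{LP}; see also \cite{GW}), and Burq, Dehman and Le Rousseau \cite{BDL} showed that supports of measures propagate along continuous vector fields. For the time-dependent equation, a wave packet placed at a rough maximum of the potential can split \cite{LP,AP}. Finally, uniqueness for Newton's equation holds under a second-order Osgood condition which is weaker than the usual one. This is familiar from the Vlasov--Poisson system \cite{Mi,CISS}. For the sharpness of the usual Osgood condition in the continuity equation, see \cite{CoKu}.

In this paper we keep the geometric hypotheses of \cite{Bo} and prove that, for $V\in C^1$, every limit measure has the three predicted properties. These properties determine the measure exactly when almost no ray emitted by the source branches. We then show that the second-order Osgood condition on $\nabla V$ is the exact threshold for the existence of the limit. For instance, if $\nabla V$ has the modulus of continuity $r|\ln r|^a$, Bony's theorem is true for $a\leq2$ and, when $n\geq2$, false for $a>2$.

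No parametrix is available at this regularity. We bound the resolvent by Burq's contradiction argument \cite{Bu}, using the multiplier of Ikebe and Sait\=o \cite{IS} at infinity and a stationary form of Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}. The main point is to identify the source term. At the scale $h$, the solution tends to the free outgoing wave plus an unknown Herglotz wave. An energy estimate on hyperplanes, in the spirit of Agmon and H\"ormander \cite{AH}, shows that the density of this wave is carried by the returning directions. Since the density is an $L^2$ function, it vanishes. In the counterexample, a weak lens brings an open set of rays tangentially onto a ridge of the potential, whose transmission coefficient oscillates as $h\to0$.

We use the following notation. $\Op(q)$ is the semiclassical Weyl quantization, $D=-i\nabla$, and $\widehat S(\xi)=\int e^{-iy\cdot\xi}S(y)\,dy$. The space $L^2_s$ has the norm $\|u\|_s=\|\<x\>^su\|_{L^2}$, and scalar products are linear on the left. With $\mathcal C_0=\{|y|<1\}$ and $\mathcal C_j=\{2^{j-1}\leq|y|<2^j\}$, the Agmon--H\"ormander space $B$ and its dual are normed by
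\[
\|S\|_B=\sum_{j\geq0}2^{j/2}\|S\|_{L^2(\mathcal C_j)},\qquad\|w\|_{B^*}=\sup_{R\geq1}R^{-1/2}\|w\|_{L^2(|y|<R)}.
\]
A sequence $v_h$ bounded in some $L^2_s$ has a subsequence along which $\<\Op(q)v_h,v_h\>\to\<q,\mu\>$, where $\mu$ is a positive Radon measure, its Wigner measure. If $h\nabla v_h$ is bounded in $L^2_{\rm loc}$, then $|v_h|^2dx$ converges vaguely to the spatial projection of $\mu$ (see \cite{LP}).

\section{Statement of the results.}

Let $P=-\frac{h^2}2\Delta+V(x)$, $p=\frac12\xi^2+V(x)$ and $\Hp=\xi\cdot\partial_x-\nabla V\cdot\partial_\xi$.

\hyp1{$V\in C^1(\R^n;\R)$ and $|V(x)|+\<x\>|\nabla V(x)|\lesssim\<x\>^{-\rho}$ for some $\rho>0$.}

The field $\Hp$ acts on measures by $\<q,\Hp\mu\>=-\<\Hp q,\mu\>$. Fix $E_0>0$. A \emph{ray} is an integral curve $\gamma=(x,\xi):\R\to p^{-1}(E_0)$ of $\Hp$, and a \emph{forward ray} is the restriction of a ray to $[0,+\infty[$. By Peano's theorem, at least one ray passes through each point of $p^{-1}(E_0)$. There may be several and, as in \cite{BDL}, we impose the geometric hypotheses on all of them.

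\hyp2{No ray is bounded.}
\hyp3{$V(0)<E_0$.}

We put $k=\sqrt{2(E_0-V(0))}$ and $\Sigma=\{|\xi|=k\}$, with surface measure $\sigma$. Let $\mathcal L$ be the set of $\xi\in\Sigma$ such that some ray with $\gamma(0)=(0,\xi)$ satisfies $x(t)=0$ for some $t>0$.

\hyp4{$\sigma(\mathcal L)=0$.}

For smooth $V$, (H2)--(H4) are the hypotheses of \cite{Bo}. Along any ray,
\begin{equation}\label{vir}
\frac{d^2}{dt^2}\frac{|x|^2}2=\frac d{dt}(x\cdot\xi)=2(E_0-V)-x\cdot\nabla V.
\end{equation}
If the right hand side has a positive lower bound (the virial condition), then (H2) holds and $\mathcal L=\emptyset$. The source and the energy are as follows.

\hyp5{$S_h(x)=h^{-n/2}S(x/h)$ with $S\in B$.}
\hyp6{$E=E_0+hE_1+o(h)$ and $\im E\geq0$.}

We need three facts from \cite{AH} (see also \cite[Theorem 7.1.27 and Chapter XIV]{Ho}). The map $S\mapsto\widehat S|_\Sigma$ is bounded from $B$ to $L^2(\Sigma)$. The map $S\mapsto\wo:=2(-\Delta-k^2-i0)^{-1}S$ is bounded from $B$ to $B^*$. If $w\in B^*$ and $(\Delta+k^2)w=0$, then $\widehat w=g\,d\sigma$ with $g\in L^2(\Sigma)$. In particular
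\[
\nu_S:=(2\pi)^{1-n}|\widehat S(\xi)|^2\,\delta_{x=0}\,\delta_{\frac12\xi^2+V(0)=E_0}=(2\pi)^{1-n}k^{-1}\,\delta_{x=0}\otimes|\widehat S|^2d\sigma
\]
is a finite measure.

Let $\CR(z)=(P-z)^{-1}$ for $\im z>0$. Under (H1), for fixed $h$ and $f\in L^2_\alpha$ with $\alpha>1/2$, the function $z\mapsto\CR(z)f\in L^2_{-\alpha}$ extends continuously to $z\in\,]0,+\infty[$ (see \cite{IS} and \cite[Section 30.2]{Ho}). We keep the notation $\CR(z)$ for this extension and set
\[
u_h=\CR(E)S_h .
\]
For real $E$ and general $S\in B$, this is defined by density, thanks to \eqref{bound} below. Our last hypothesis will only be used for uniqueness.

\hyp7{For $\nu_S$-almost every $(0,\xi)$, only one forward ray starts at $(0,\xi)$.}

\begin{theo}\label{main}
Assume {\rm(H1)--(H6)}. For every $\alpha>1/2$ and $h$ small enough,
\begin{equation}\label{bound}
\|h^{1/2}u_h\|_{-\alpha}\lesssim\|S\|_B .
\end{equation}
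Every limit measure $\mu$ has the following properties:
\begin{enumerate}
\item[i)] $\supp\mu\subset p^{-1}(E_0)$;
\item[ii)] $\mu=0$ in $\{|x|>R,\ \cos(x,\xi)<-1/2\}$ for $R$ large enough;
\item[iii)] $(\Hp+2\im E_1)\mu=\nu_S$.
\end{enumerate}
Moreover, there is a positive measure $\Pi$ on the set of forward rays, whose image by $\gamma\mapsto\gamma(0)$ is $\nu_S$, such that
\begin{equation}\label{rep}
\<q,\mu\>=\int\!\!\int_0^\infty e^{-2t\im E_1}q(\gamma(t))\,dt\,d\Pi(\gamma).
\end{equation}
Properties {\rm i)--iii)} are satisfied by a unique positive Radon measure $\mu$ if and only if {\rm(H7)} holds. In that case $h\<\Op(q)u_h,u_h\>\to\<q,\mu\>$ as $h\to0$, for all $q\in C_0^\infty(\R^{2n})$.
\end{theo}

\begin{rema}
The space $B$ contains $L^2_\alpha$ for all $\alpha>1/2$. One cannot reach $L^2_{1/2}$, since functions in $H^{1/2}$ have no trace on $\Sigma$ in general, and $\nu_S$ is then undefined.

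When $n=1$, (H7) follows from (H4). Indeed, if $\xi$ vanished on a forward ray issued from the source, reflection in time would produce a returning ray. So these rays solve $\dot x=\pm\sqrt{2(E_0-V(x))}\neq0$, and they are unique.
\end{rema}

The proof also gives the radiation condition at the scale $h$, which Castella \cite{Ca} obtained for smooth potentials under a transversality hypothesis.

\begin{prop}\label{weak}
Under {\rm(H1)--(H6)}, $w_h(y):=h^{n/2}u_h(hy)$ tends to $\wo$ in $\mathcal D'(\R^n)$.
\end{prop}

We come to the threshold. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,+\infty[$ which vanishes exactly at $0$. We write $V\in C^{1,\omega}$ if $|\nabla V(x)-\nabla V(y)|\lesssim\omega(|x-y|)$ on each compact set. Consider the condition
\begin{equation}\label{osg}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=+\infty .
\end{equation}

\begin{theo}\label{sharp}
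Let $\omega$ be a modulus.
\begin{enumerate}
\item[a)] Assume \eqref{osg}, {\rm(H1)--(H6)} and $V\in C^{1,\omega}$. Then {\rm(H7)} holds. Hence $h\<\Op(q)u_h,u_h\>$ converges for all $q\in C_0^\infty(\R^{2n})$, and the limit measure is characterized by {\rm i)--iii)}.
\item[b)] Assume that \eqref{osg} fails. Let $n\geq2$ and $E=E_0=1/2$. There are a compactly supported $V\in C^{1,\omega}$, a source $S\in\mathcal S(\R^n)$ and $q\in C_0^\infty(\R^{2n})$ such that {\rm(H1)--(H6)} hold and every number in $[0,1]$ is a limit point of $h\<\Op(q)u_h,u_h\>$ as $h\to0$. The potential vanishes near $0$, is smooth outside a hyperplane, can be taken arbitrarily small in $C^1$, and satisfies the virial condition.
\end{enumerate}
\end{theo}

The loss of uniqueness in b) has a different origin from that in \cite[Section 4]{Bo}, since no ray returns to the source. If $\omega(r)=r|\ln r|^3$ near $0$, our potential belongs to $W^{2,m}$ for every finite $m$, by \eqref{West}. Thus Bony's theorem holds for $V\in W^{2,\infty}_{\rm loc}$, but in no class $W^{2,m}$ with $m<\infty$ and in no class $C^{1,a}$ with $a<1$.

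Section \ref{s3} proves Theorem \ref{main} up to \eqref{rep}. The counterexample is built in Section \ref{s4}, and Proposition \ref{weak} is proved in Section \ref{s5}. Section \ref{s6} contains the statements about (H7), namely the end of Theorem \ref{main} and Theorem \ref{sharp} a).

\section{Proof of Theorem \ref{main}.}\label{s3}

We may decrease $\rho$. So we assume $\rho\leq1$, put $\beta=\rho/2$, and only need to consider $\alpha=(1+\beta)/2$. Fix $C_0>|E_1|$ and let
\[
\mathcal Z_h=\{z\in\mathbb C;\ |z-E_0|\leq C_0h,\ \im z\geq0\}.
\]
Estimates are uniform for $h$ small and $z\in\mathcal Z_h$. We shall use two identities, which are clear for $\im z>0$ and extend to real $z$ by continuity: $\int(\CR(z)f_1)f_2=\int f_1\CR(z)f_2$ for $f_1,f_2\in L^2_\alpha$, and $\CR(z)(P-z)v=v$ for compactly supported $v\in H^2$.

\subsection{Rays and the transport equation.}

\begin{lemm}\label{escape}
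Let $R>0$. As $t\to\pm\infty$, we have $|x(t)|\sim\sqrt{2E_0}\,|t|$ and $\cos(x(t),\xi(t))\to\pm1$, uniformly over the rays such that $|x(0)|\leq R$.
\end{lemm}

\begin{proof}
The right hand side of \eqref{vir} tends to $2E_0$ at infinity. Hence, for $R'$ large, $|x(t)|$ has no local maximum above $R'$, and $\{t;\ |x(t)|\leq R'\}$ is an interval. The lengths of these intervals are bounded independently of the ray. Otherwise, translations in time and Ascoli's theorem would give a bounded ray. Therefore $|x(t)|\to\infty$ uniformly. Integrating \eqref{vir}, we get $x\cdot\xi\sim2E_0t$ and $|x|^2\sim2E_0t^2$, while $|\xi|^2\to2E_0$.
\end{proof}

For a compact set $K\subset p^{-1}(E_0)$, let $\Gamma(K)$ be the set of forward rays starting in $K$. It is compact for locally uniform convergence. Let $c\geq0$. By Lemma \ref{escape}, the union $\Lambda(K)$ of these rays is closed, and
\[
I_q(\gamma)=\int_0^\infty e^{-ct}q(\gamma(t))\,dt
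\]
is continuous on $\Gamma(K)$ when $q$ is continuous and compactly supported. Put $\mathcal I_R=\{1<|x|<R,\ \cos(x,\xi)<-1/2\}$. We say that a positive Radon measure $\mu$ on $p^{-1}(E_0)$ is \emph{outgoing} if $\mu(\mathcal I_R)=o(R)$ as $R\to\infty$. This is weaker than ii).

\begin{lemm}\label{super}
Let $\mu$ be outgoing and suppose that $(\Hp+c)\mu=\nu_+-\nu_-$, where $\nu_\pm$ are finite positive measures on $K$. There are positive measures $\Pi_\pm$ on $\Gamma(K)$, whose images by $\gamma\mapsto\gamma(0)$ are $\nu_\pm$, such that
\[
\<q,\mu\>=\int I_q\,d(\Pi_+-\Pi_-),\qquad q\in C_0^\infty(\R^{2n}).
\]
In particular, $\supp\mu\subset\Lambda(K)$.
\end{lemm}

\begin{proof}
We adapt the regularization argument of \cite{AGS}. The field $X=(\xi,-\nabla V)$ is uniformly continuous and divergence free. Let $\varrho_\delta\geq0$ be an even mollifier supported in the ball of radius $\delta$, and set
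\[
m_\delta=\mu*\varrho_\delta+\delta,\qquad X_\delta=\frac{(X\mu)*\varrho_\delta+\delta\,X*\varrho_\delta}{m_\delta},\qquad\nu_\delta=(\nu_+-\nu_-)*\varrho_\delta+c\delta .
\]
The field $X_\delta$ is smooth, and $X_\delta(w)$ is an average of $X$ over the ball $B(w,\delta)$. So $X_\delta\to X$ uniformly, and the flow $\Phi^\delta_t$ of $X_\delta$ is complete. Since $\dive(m_\delta X_\delta)+cm_\delta=\nu_\delta$, differentiation in $s$ gives
\begin{equation}\label{duh}
\int q\,m_\delta\,dw-\int\!\!\int_0^se^{-ct}q(\Phi_t^\delta w)\,dt\;\nu_\delta(w)\,dw=e^{-cs}\int q(\Phi_s^\delta w)\,m_\delta(w)\,dw .
\end{equation}
If $\delta\to0$ and $w'\to w$, the curves $t\mapsto\Phi_t^\delta w'$ converge, up to extraction, to an integral curve of $X$ starting at $w$. The images of $\nu_\pm*\varrho_\delta$ by $w\mapsto(\Phi_t^\delta w)_{t\geq0}$ are carried by a fixed compact set of curves. Along a subsequence they therefore converge to measures $\Pi_\pm$ on $\Gamma(K)$ with initial distributions $\nu_\pm$. For $s$ large, the left hand side of \eqref{duh} tends to
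\[
d_q:=\<q,\mu\>-\int I_q\,d(\Pi_+-\Pi_-),
\]
and it is bounded locally uniformly in $s$. Averaging over $s\in[T,2T]$, we obtain
\[
|d_q|\leq\frac1T\limsup_{\delta\to0}\int F_\delta*\varrho_\delta\,d\mu,\qquad F_\delta(w)=\int_T^{2T}|q(\Phi_s^\delta w)|\,ds .
\]
Here we used that, for fixed $T$, the $F_\delta$ are uniformly bounded and supported in a fixed compact set. By Lemma \ref{escape}, there is $C$ independent of $T$ such that any ray spends a time at most $C$ in $\supp q$, and such that, for $T$ large, a ray meeting $\supp q$ during $[T,2T]$ starts in $\mathcal I_{CT}$. Hence $\limsup_\delta F_\delta*\varrho_\delta\leq C\,1_{\mathcal I_{CT}}$ on $p^{-1}(E_0)$. By Fatou's lemma, $|d_q|\leq C\mu(\mathcal I_{CT})/T$, which tends to $0$.
\end{proof}

\subsection{Control at infinity.}

For $z\in\mathcal Z_h$, write $\sqrt{2z}=\lambda+ih\eps$, so that $\lambda=\sqrt{2E_0}+\CO(h)$, $0\leq\eps\lesssim1$ and $\im z=h\lambda\eps$. Set
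\[
N(v)=\|v\|_{B^*}+\Big\|\Big(h\nabla-i\lambda\frac x{|x|}\Big)v\Big\|_{\alpha-1}.
\]

\begin{lemm}\label{infty}
There is $R_0$ such that, if $\im z>0$, $f\in L^2_\alpha$ and $v=h\CR(z)f$, then
\[
N(v)\lesssim\|f\|_\alpha+\|v\|_{L^2(|x|<R_0)} .
\]
\end{lemm}

\begin{proof}
We have $\<x\>^\alpha v\in H^2$, which justifies the integrations by parts below. Let $M=\|f\|_\alpha^2+\|v\|_{-\alpha}^2$. By ellipticity, $\|h\nabla v\|^2_{L^2(|x|<2)}\lesssim M$. The identity $\dive\im(h\bar v\nabla v)=-2\lambda\eps|v|^2-2\im(f\bar v)$ yields
\begin{equation}\label{flux}
\eps\|v\|_{L^2}^2\lesssim M,\qquad\int_{|x|=r}\im(h\bar v\,\partial_rv)\leq M\quad\text{for all }r>0 .
\end{equation}
In polar coordinates $(r,\theta)$, put $U=r^{\frac{n-1}2}v$, $F=r^{\frac{n-1}2}f$ and $Z=(h\partial_r-i\lambda+h\eps)U$. The equation becomes
\[
-(h\partial_r+i\lambda-h\eps)Z-\frac{h^2}{r^2}\Delta_\theta U+QU=2hF,\qquad Q=2V+h^2\frac{(n-1)(n-3)}{4r^2}.
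\]
Let $\phi(r)$ be smooth, equal to $0$ for $r\leq1$ and to $r^\beta$ for $r\geq2$. Multiply by $2\phi\bar Z/h$, take real parts and integrate with respect to $dr\,d\theta$. As $2\re(U\bar Z)/h=(\partial_r+2\eps)|U|^2$, and likewise for $\nabla_\theta U$, we find
\begin{multline*}
\iint(\phi'+2\eps\phi)|Z|^2+\Big(\frac{2\phi}r-\phi'+2\eps\phi\Big)\Big|\frac hr\nabla_\theta U\Big|^2\\
=\iint\big(\partial_r(\phi Q)-2\eps\phi Q\big)|U|^2+4\phi\re(F\bar Z).
\end{multline*}
Now $|\partial_r(\phi Q)|\lesssim r^{-2\alpha}$, $|\phi Q|\lesssim1$ and $r^\beta=r^\alpha r^{\alpha-1}$. Using \eqref{flux} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{Z}
\iint_{r>2}r^{2\alpha-2}\Big(|Z|^2+\Big|\frac hr\nabla_\theta U\Big|^2\Big)\lesssim M .
\end{equation}
Since $r^{\frac{1-n}2}Z=(h\partial_r-i\lambda)v+h(\frac{n-1}{2r}+\eps)v$, it follows from \eqref{flux} and \eqref{Z} that the second term of $N(v)$ is $\CO(M^{1/2})$. Next,
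\[
|Z|^2=|h\partial_rU+h\eps U|^2+\lambda^2|U|^2-2\lambda\im(h\bar U\partial_rU),
\]
so $\lambda^2\int|U|^2d\theta\leq\int|Z|^2d\theta+2\lambda M$. We integrate over $2<r<R$, divide by $R$ and use $R^{-1}\leq r^{2\alpha-2}$. This gives $\|v\|_{B^*}^2\lesssim M$, and hence $N(v)^2\lesssim M$. Finally,
\[
\|v\|_{-\alpha}\leq\|v\|_{L^2(|x|<R_0)}+CR_0^{1/2-\alpha}\|v\|_{B^*},
\]
and the last term is absorbed when $R_0$ is large.
\end{proof}

\subsection{Control of the resolvent.}

The commutator computation in the next lemma is classical \cite{LP}.

\begin{lemm}\label{wig}
Along a sequence $h\to0$, let $z\in\mathcal Z_h$ satisfy $2\im z/h\to c$, and let $v$ be bounded in $L^2_{-\alpha}$, with Wigner measure $\mu$. Suppose that $(P-z)v=hf$ tends to $0$ in $L^2$. Then $h\nabla v$ is bounded in $L^2_{\rm loc}$, $\supp\mu\subset p^{-1}(E_0)$ and, for real $q\in C_0^\infty(\R^{2n})$,
\begin{equation}\label{comm}
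\<q,(\Hp+c)\mu\>=\lim2\im\<v,\Op(q)f\>.
\end{equation}
If $N((1-\psi)v)$ is bounded for some $\psi\in C_0^\infty(\R^n)$, then $\mu$ is outgoing.
\end{lemm}

\begin{proof}
The first claim is ellipticity. The operator $\Op(q)$ is uniformly bounded from $L^2_{-\alpha}$ to $L^2_\alpha$. So, by uniform approximation, $\<m(x)\Op(q)v,v\>\to\<mq,\mu\>$ for $m=V$ and $m=\partial_jV$. In particular $\<(p-E_0)q,\mu\>=\lim\<\Op(q)v,hf\>=0$.

We have $\frac ih[-\frac{h^2}2\Delta,\Op(q)]=\Op(\xi\cdot\partial_xq)$. The kernel of $\Op(q)$ is $h^{-n}\mathcal K(\frac{x+y}2,\frac{x-y}h)$ with $\mathcal K\in\mathcal S(\R^{2n})$, and that of $\frac ih[V,\Op(q)]+\nabla V(x)\cdot\Op(\partial_\xi q)$ is obtained by multiplying it by
\[
\frac ih\big(V(x)-V(y)-\nabla V(x)\cdot(x-y)\big).
\]
Since $\nabla V$ is bounded and uniformly continuous, Schur's test shows that this operator tends to $0$ in norm from $L^2_{-\alpha}$ to $L^2_\alpha$. We obtain \eqref{comm} by passing to the limit in
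\[
\Big\<\frac ih[P,\Op(q)]v,v\Big\>=\frac{2\im z}h\<\Op(q)v,v\>-2\im\<v,\Op(q)f\>.
\]

Under the last assumption, $|x|^{\beta-1}\big|\xi-\sqrt{2E_0}\,x/|x|\big|^2$ is $\mu$-integrable on $\{|x|>1\}$. The second factor is at least $2E_0$ on $\mathcal I_R$, so $\mu(\mathcal I_R)=\CO(R^{1-\beta})$.
\end{proof}

\begin{prop}\label{res}
For $h$ small, $z\in\mathcal Z_h$ and $f\in L^2_\alpha$, we have $N(h\CR(z)f)\lesssim\|f\|_\alpha$.
\end{prop}

\begin{proof}
By lower semicontinuity, it suffices to consider $\im z>0$. If the estimate fails, there is a sequence $h\to0$ along which $v=h\CR(z)f$ satisfies $N(v)=1$ and $\|f\|_\alpha\to0$. After extraction, Lemma \ref{wig} shows that $v$ has an outgoing Wigner measure $\mu$ with $(\Hp+c)\mu=0$ for some $c\geq0$. By Lemma \ref{super}, $\mu=0$. Thus $v\to0$ in $L^2_{\rm loc}$, which contradicts Lemma \ref{infty}.
\end{proof}

\subsection{Control near $0$.}

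Choose $\chi_1,\dots,\chi_m\in C_0^\infty(\R^n)$, each supported in a ball of radius $k/2$ centered on $\Sigma$, such that $\chi_0=1-\sum_{j\geq1}\chi_j$ vanishes near $\Sigma$. Take $0<d\leq k^2/4$ such that $|\xi^2-k^2|\geq4d$ on $\supp\chi_0$. Let $\widetilde V$ be $V$ truncated at the levels $V(0)\pm d$. It is Lipschitz, and it equals $V$ on some ball $B(0,r_0)$ with $r_0\leq1$. Let $\psi\in C_0^\infty(B(0,r_0))$ be equal to $1$ near $0$.

Fix $S\in C_0^\infty(\R^n)$, possibly zero. Consider $v\in H^2_{\rm loc}$ such that
\[
(P-z)v=hf+h^{1/2}S_h,\qquad\text{and put}\quad M_0=\|f\|_{L^2(|x|<2)}+\|v\|_{L^2(|x|<2)} .
\]
For $\chi$ smooth and constant outside a compact set, let $v_\chi=\chi(hD)(\psi v)$. By Schur's test, $[\widetilde V,\chi(hD)]=\CO(h)$ on $L^2$. By ellipticity away from $0$, $\|[P,\psi]v\|_{L^2}\lesssim hM_0$. Hence, for $h$ small,
\begin{equation}\label{vchi}
\Big(-\frac{h^2}2\Delta+\widetilde V-E_0\Big)v_\chi=h(F+G),\qquad F=h^{-\frac{n+1}2}(\chi(D)S)\Big(\frac xh\Big),\qquad\|G\|_{L^2}\lesssim M_0 .
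\end{equation}

\begin{lemm}\label{energy}
Let $\xi_0\in\Sigma$ and $\chi\in C_0^\infty(B(\xi_0,k/2))$. Take orthonormal coordinates $x=(x_1,x')$ in which $\xi_0=(k,0)$, and write $\mathbf v=(v_\chi,h\partial_1v_\chi)$. For $s\in\R\cup\{+\infty\}$,
\[
\sup_{x_1\leq s}\|\mathbf v(x_1,\cdot)\|_{L^2}^2\lesssim\Big(\int_{-\infty}^{s/h}\|(\chi(D)S)(y_1,\cdot)\|_{L^2}\,dy_1\Big)^2+M_0\|\mathbf v\|_{L^2(x_1<s)} .
\]
\end{lemm}

\begin{proof}
We treat $x_1$ as a time and introduce the energy
\[
\mathcal E(x_1)=\int\big(|h\partial_1v_\chi|^2-|h\nabla'v_\chi|^2+2(E_0-\widetilde V)|v_\chi|^2\big)\,dx' .
\]
Since $2(E_0-\widetilde V)\geq k^2/2$ and $|\xi'|\leq k/2$ on $\supp\chi$, it is comparable to $\|\mathbf v(x_1,\cdot)\|^2_{L^2}$. As $v_\chi\in H^\infty$, it is absolutely continuous and tends to $0$ at infinity. By \eqref{vchi},
\[
\mathcal E'=-2\int\partial_1\widetilde V\,|v_\chi|^2dx'-4\re\int(F+G)\,\overline{h\partial_1v_\chi}\,dx' .
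\]
We integrate from $-\infty$ and use $\|v_\chi\|_{L^2}+\|G\|_{L^2}\lesssim M_0$. This gives
\[
\sup_{x_1\leq s}\mathcal E\lesssim M_0\|\mathbf v\|_{L^2(x_1<s)}+\sup_{x_1\leq s}\mathcal E^{1/2}\int_{-\infty}^s\|F(x_1,\cdot)\|_{L^2}\,dx_1 .
\]
After the change of variables $x=hy$, the last integral is the one in the statement.
\end{proof}

With $s=+\infty$, the lemma gives
\begin{equation}\label{slab}
\|\mathbf v\|_{L^2(|x_1|<r)}\lesssim r^{1/2}(M_0+C_S),\qquad r>0,
\end{equation}
where $C_S$ is independent of $h$ and vanishes if $S=0$. On the other hand, the choice of $d$ and \eqref{vchi} imply $d\|v_{\chi_0}\|_{L^2}\leq h\|F+G\|_{L^2}\lesssim h^{1/2}(M_0+C_S)$. Since $\psi v=\sum_{j\geq0}v_{\chi_j}$, we conclude that
\begin{equation}\label{morrey}
\|v\|_{L^2(|x|<r)}\lesssim r^{1/2}(M_0+C_S),\qquad h\leq r\leq1 .
\end{equation}

We can now prove \eqref{bound}. Let $f\in L^2_\alpha$ and $v=h\CR(E)f$. By Proposition \ref{res} and by \eqref{morrey} without source, $\|v\|_{L^2(|x|<r)}\lesssim r^{1/2}\|f\|_\alpha$ for all $r\geq h$. So, for any $S\in L^2_\alpha$,
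\[
\Big|\int h^{1/2}u_h\,f\Big|=h^{-1/2}\Big|\int S_h\,v\Big|\lesssim h^{-1/2}\sum_j\|S\|_{L^2(\mathcal C_j)}(2^jh)^{1/2}\|f\|_\alpha=\|S\|_B\|f\|_\alpha .
\]
This is \eqref{bound}, which extends to $B$ by density.

\subsection{Computation of the limit measures.}\label{s35}

Let $c=2\im E_1$, $v_h=h^{1/2}u_h$ and $\Lambda=\Lambda(\{0\}\times\Sigma)$. We first assume $S\in C_0^\infty(\R^n)$.

We have $(1-\psi)v_h=-\CR(E)[P,\psi]v_h$. So $N((1-\psi)v_h)$ is bounded, by \eqref{bound} and Proposition \ref{res}. Together with \eqref{morrey}, this shows that $w_h(y)=h^{n/2}u_h(hy)$ is bounded in $B^*$.

Let $\mu$ be a limit measure. By Lemma \ref{wig}, it satisfies i) and is outgoing. After a further extraction, $w_h$ converges weakly-$*$ to some $w\in B^*$. As $(-\frac12\Delta+V(hy)-E)w_h=S$, we get $\frac12(-\Delta-k^2)w=S$. Therefore
\begin{equation}\label{herg}
\widehat w=\frac{2\widehat S}{\xi^2-k^2-i0}+g\,d\sigma,\qquad g\in L^2(\Sigma).
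\end{equation}
For real $q$, we have $\<u_h,\Op(q)S_h\>=\<w_h,q^w(hy,D)S\>$, and $q^w(hy,D)S\to q(0,D)S$ in $\mathcal S(\R^n)$. Thus \eqref{comm} reads
\begin{equation}\label{src}
\begin{aligned}
\<q,(\Hp+c)\mu\>&=2\im\<w,q(0,D)S\>\\
&=\<q,\nu_S\>+\frac2{(2\pi)^n}\int_\Sigma q(0,\xi)\im\big(g\,\overline{\widehat S}\big)\,d\sigma .
\end{aligned}
\end{equation}
The right hand side is a finite real measure on $\{0\}\times\Sigma$. So Lemma \ref{super} gives $\supp\mu\subset\Lambda$.

\begin{lemm}\label{gzero}
If $\xi_0\in\Sigma$ and $-\xi_0\notin\mathcal L$, then $g=0$ almost everywhere near $\xi_0$.
\end{lemm}

\begin{proof}
We use the coordinates of Lemma \ref{energy}. We claim that $\Lambda\subset\{x_1\geq0\}$ in a neighborhood $\mathcal U$ of $(0,\xi_0)$. If not, there are forward rays $\gamma_j$ issued from $\{0\}\times\Sigma$ and times $t_j$ such that $\gamma_j(t_j)$ lies in $\{x_1<0\}$ and tends to $(0,\xi_0)$. By Lemma \ref{escape}, we may assume $\gamma_j\to\gamma$ and $t_j\to t<\infty$. If $t>0$, reversing $\gamma$ shows that $-\xi_0\in\mathcal L$. If $t=0$, the velocity of $\gamma_j$ is close to $\xi_0$ on all of $[0,t_j]$, so $x_1\geq0$ at time $t_j$. Both cases are excluded.

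Choose $\psi$ and $\chi$ as in Lemma \ref{energy}, with $\supp\psi\times\supp\chi\subset\mathcal U$ and $\chi=1$ near $\xi_0$, and take $v=v_h$, $f=0$. The Wigner measures of the two components of $\mathbf v$ are $|\psi\chi|^2\mu$ and $|\xi_1\psi\chi|^2\mu$, which vanish in $\{x_1<0\}$. Moreover $h\nabla\mathbf v$ is bounded in $L^2$, and $\mathbf v=\CO(h^\infty)$ in $L^2(|x|>2)$. Hence $\mathbf v\to0$ in $L^2(x_1<-r)$ for every $r>0$ and, by \eqref{slab}, in $L^2(x_1<0)$.

We now apply Lemma \ref{energy} with $s=-Lh$, where $L>0$ is fixed. The norm $\|v_\chi(-Lh,\cdot)\|_{L^2}$ equals the $L^2$ norm on $\{y_1=-L\}$ of $\chi(D)(\psi(h\,\cdot)w_h)$, and this function tends pointwise to $\chi(D)w$. By Fatou's lemma,
\[
\|(\chi(D)w)(-L,\cdot)\|_{L^2}\lesssim\int_{-\infty}^{-L}\|(\chi(D)S)(y_1,\cdot)\|_{L^2}\,dy_1\longrightarrow0\qquad\text{as }L\to+\infty .
\]
The same limit holds for $\wo$. Indeed, put $\ell(\xi')=\sqrt{k^2-|\xi'|^2}$. On $\supp\chi$ we have $\xi^2-k^2=(\xi_1-\ell)(\xi_1+\ell)$ with $\xi_1+\ell>0$, so that
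\[
(\chi(D)\wo)(y_1,\cdot)=i\int_{-\infty}^{y_1}e^{i(y_1-s)\ell(D')}\widetilde S(s,\cdot)\,ds,\qquad\widetilde S=\frac{2\chi(D)}{D_1+\ell(D')}S\in\mathcal S(\R^n).
\]
But by \eqref{herg}, the Fourier transform in $y'$ of $\chi(D)(w-\wo)$ is
\[
\frac k{2\pi\ell(\xi')}\,e^{iy_1\ell(\xi')}(\chi g)(\ell(\xi'),\xi'),
\]
whose $L^2$ norm does not depend on $y_1$. So $\chi g=0$.
\end{proof}

By (H4), $g=0$ in $L^2(\Sigma)$. Thus $w=\wo$, and \eqref{src} is iii). Property ii) follows from $\supp\mu\subset\Lambda$ and Lemma \ref{escape}, with $R$ independent of $S$.

Now let $S\in B$ and let $\mu$ be a limit measure. Take $S^j\in C_0^\infty$ converging to $S$ in $B$. By a diagonal extraction, we may assume that the solutions with sources $S^j$ have limit measures $\mu^j$ along the sequence which defines $\mu$. By \eqref{bound}, $|\<q,\mu^j-\mu\>|\leq C_q\|S^j-S\|_B$. As the measures are positive, $\mu^j\to\mu$ vaguely. By the trace theorem, $\nu_{S^j}\to\nu_S$ in total variation. So i)--iii) pass to the limit. Finally, \eqref{rep} is Lemma \ref{super} with $\nu_+=\nu_S$ and $\nu_-=0$.

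\section{Counterexample when condition \eqref{osg} fails.}\label{s4}

We prove Theorem \ref{sharp} b). Here $E=E_0=1/2$, $k=1$ and $x=(x_1,x_2,x'')$. We fix a smooth function $\zeta:\R\to[0,1]$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,+\infty[$.

\subsection{The ridge.}

The ridge will be $-\eta(s)^2/2$, where $\eta$ vanishes at $0$, $1/\eta$ is integrable there, and $\eta$ looks like a step function at a sequence of scales.

Put $\Omega(r)=\sqrt{r\omega(r)}$. Then $\Omega$ is increasing, $\Omega(r)/r$ is nonincreasing, and $r/\Omega(r)\leq\int_0^rds/\Omega(s)\to0$ as $r\to0$. For $j\geq1$, let $\theta_j=2^{-j}$, and let $\kappa_j\in[1/j,1]$ be a sequence of which every point of $[0,1]$ is a limit point. Given $\ell_j>0$, we set
\[
b_j=\Omega(\ell_j),\qquad r_j=\theta_jb_j,\qquad h_j=r_j^2 .
\]
We choose the $\ell_j$ inductively, so small that
\begin{equation}\label{choice}
b_j\leq\theta_j,\qquad\ell_j\leq\theta_j^5b_j,\qquad\text{and, for }i<j,\quad r_j\leq\ell_i,\quad b_j\leq\kappa_ib_i,\quad\kappa_jb_j\frac{\ell_i^2}{r_j^2}\geq b_i .
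\end{equation}
With $\kappa_j^-=1$ and $\kappa_j^+=\kappa_j$, define for $r>0$
\[
\eta^\flat_\pm(r)=\min\Big(\Omega(r),\ \inf_j\kappa_j^\pm b_j\max(1,r/r_j)^2\Big).
\]
These functions are nondecreasing, and $\eta_\pm^\flat(r)/r^2$ is nonincreasing. By \eqref{choice}, $\eta^\flat_\pm=\kappa_j^\pm b_j$ on $[\ell_j,r_j]$. Moreover
\[
\int_0^1\frac{dr}{\eta_\pm^\flat}\leq\int_0^1\frac{dr}\Omega+\sum_j\frac{2\theta_j}{\kappa_j}<\infty .
\]
We convolve the $2$-Lipschitz function $u\mapsto\ln\eta^\flat_\pm(e^u)$ with a mollifier supported in $[-\ln2,\ln2]$, and write the result as $\ln\eta_\pm(e^u)$. Then $\eta_\pm$ is smooth, nondecreasing and within a factor $4$ of $\eta_\pm^\flat$. It equals $\kappa_j^\pm b_j$ on $[2\ell_j,r_j/2]$, and $|r\eta_\pm'|+|r^2\eta_\pm''|\lesssim\eta_\pm$.

Let $J$ be a large integer, $\delta=2\ell_J$ and $\eps=b_J$. We set
\[
\eta(s)=\eta_\pm(\min(|s|,\delta))\quad\text{for }\pm s>0,\qquad\eta(0)=0,\qquad W=-\eta^2/2 .
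\]
Thus $\eta$ is smooth outside $0$, $\eta\leq\eps$, $\eta=\eps$ for $s\leq-\delta$, and $\eta=\kappa_J\eps$ for $s\geq\delta$. For $J$ large,
\begin{equation}\label{time}
\frac\delta\eps\leq\int_{-\delta}^\delta\frac{ds}{\eta(s)}<\frac14 .
\end{equation}
Uniformly in $J$, we have
\begin{equation}\label{West}
|W(s)|+|sW'(s)|+|s^2W''(s)|\lesssim|s|\,\omega(|s|).
\end{equation}
It follows that $W\in C^{1,\omega}$. Indeed, let $d=|s-s'|$. If $|s|,|s'|\leq2d$, then $|W'(s)|+|W'(s')|\lesssim\omega(2d)\leq2\omega(d)$. Otherwise, $|W''|\lesssim\omega(d)/d$ between $s$ and $s'$. Also $\|W\|_{C^1}\lesssim\eps^2+\omega(\delta)$.

\subsection{The lens and the potential.}

Let $e$ be the unit vector in the direction $(1,\eps,0)$, and put
\[
t=e\cdot x,\qquad x^\perp=x-te,\qquad s=x_2-5\eps .
\]
We interpolate between a spherical phase and a plane phase:
\[
\varphi=(1-\zeta(t))|x|+\zeta(t)(x_1+\eps x_2),\qquad Y=\tfrac12\big(1-|\nabla\varphi|^2+\zeta(t)\eps^2\big).
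\]
The function $Y$ is supported in $\{1\leq t\leq2\}$. There, $\varphi-t$ is a smooth function of $(t,x^\perp,\eps)$ vanishing to second order at $(x^\perp,\eps)=0$, and so is $Y$. Hence $Y=\CO(\eps^2)$ and $\nabla Y=\CO(\eps)$ for $|x^\perp|\leq2\eps$. We define
\[
V(x)=\big(1-\zeta(|x|/10)\big)\Big(\zeta(t)W(s)+\big(1-\zeta(|x^\perp|/\eps)\big)Y(x)\Big).
\]
This potential is in $C^{1,\omega}$, is supported in $\{|x|\leq20\}$ and is smooth outside $\{s=0\}$. Its $C^1$ norm tends to $0$ as $J\to\infty$. We fix $J$ so large that \eqref{time} holds, $\eps$ is small, and $1-2V-x\cdot\nabla V\geq1/2$. Then (H1)--(H4) hold, and $x\cdot\xi$ increases along every ray. From now on, constants may depend on $J$.

In the tube $\mathcal T=\{0<t\leq3,\ |x^\perp|\leq\eps\}$, we have $s\leq-\eps<-\delta$ and $W(s)=-\eps^2/2$. Therefore
\begin{equation}\label{Vprop}
V=0\ \text{ for }t\leq1,\qquad\tfrac12|\nabla\varphi|^2+V=\tfrac12\ \text{ in }\mathcal T,\qquad V=W(s)\ \text{ for }t\geq2,\ |x|\leq10 .
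\end{equation}

\subsection{An approximate solution.}

Take $\widehat S\in C_0^\infty$ with $\widehat S(e)\neq0$ and with support close to $e$. The function $v^0=h^{\frac{1-n}2}\wo(x/h)$ solves $\frac12(-h^2\Delta-1)v^0=h^{1/2}S_h$. By the classical far field expansion of the free resolvent \cite[Chapter 1]{Me},
\begin{equation}\label{far}
e^{-i|x|/h}v^0=A+\CO(h)\quad\text{in }C^1_{\rm loc}(\R^n\setminus0),\qquad A=C_n|x|^{\frac{1-n}2}\widehat S(x/|x|),\quad C_n\neq0 .
\end{equation}
We keep this amplitude $A$ for $t\leq1$, and we continue it to $t\geq1$ as the solution of $2\nabla\varphi\cdot\nabla A+(\Delta\varphi)A=0$. The half-line $\R_+e$ is an integral curve of $\nabla\varphi$. So, if $\supp\widehat S$ is small enough, $A$ is smooth for $x\neq0$ and is supported as close to this half-line as we wish. For $t\geq2$, it depends only on $x^\perp$. By \eqref{Vprop},
\begin{equation}\label{wkb}
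(P-\tfrac12)(Ae^{i\varphi/h})=\CO(h^2)\quad\text{in }L^2(|x|\geq1/4,\ t\leq3).
\end{equation}

From now on $h=h_j$ with $j>J$, and we drop the index of $\theta_j,\kappa_j,\ell_j,b_j,r_j$. Recall that $r=\theta b$ and $h=\theta^2b^2$. Let $\widetilde\eta$ be equal to $\eta$ for $|s|\geq2\ell$, to $b$ on $[-2\ell,0[$, and to $\kappa b$ on $]0,2\ell]$. It is smooth outside $0$ and constant on $[-r/2,0[$ and on $]0,r/2]$, and $\max(\eta,\kappa b)\leq\widetilde\eta\leq\eps$. Put
\[
\tau(s)=\int_0^s\frac{ds'}{\widetilde\eta(s')},\qquad\phi(s)=\int_0^s\widetilde\eta(s')\,ds',\qquad\Psi^\pm=\widetilde\eta^{-1/2}a_j(x_1\mp\tau(s),x'')\,e^{i(x_1\pm\phi(s))/h}.
\]
For $s\leq-\delta$, the function $x_1+\phi(s)$ differs from $x_1+\eps x_2$ by a constant, and
\[
x_1-\tau(s)=(x_1-x_2/\eps)+5-\delta/\eps-\tau(-\delta).
\]
So we can define $a_j\in C_0^\infty(\R^{n-1})$ by requiring that $\Psi^+=Ae^{i\varphi/h}$ for $t\geq2$ and $s\leq-\delta$. Up to a constant of modulus one, and up to a translation which converges as $j\to\infty$, $a_j$ is a fixed nonzero function. By \eqref{time}, we may assume that $\supp a_j\subset\,]4,6[\,\times\{|x''|<1\}$.

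We match these waves at $s=0$ with the Fresnel coefficients
\[
\mathsf R=\frac{1-\kappa}{1+\kappa},\qquad\mathsf T=\frac{2\sqrt\kappa}{1+\kappa},
\]
which satisfy $1+\mathsf R=\kappa^{-1/2}\mathsf T$ and $1-\mathsf R=\kappa^{1/2}\mathsf T$. The function $1_{s<0}(\Psi^++\mathsf R\Psi^-)+1_{s>0}\mathsf T\Psi^+$ is then continuous. Its $s$-derivative jumps at $s=0$ by $e^{ix_1/h}G$, where
\[
G(x_1,x'')=\big((1-\mathsf R)b^{-3/2}-\mathsf T(\kappa b)^{-3/2}\big)\,\partial_1a_j(x_1,x'').
\]
We cancel this jump by setting, in $\{t\geq2,\ x_1\leq9\}$,
\[
\Psi=1_{s<0}(\Psi^++\mathsf R\Psi^-)+1_{s>0}\mathsf T\Psi^++\Theta,\qquad\Theta=-\frac{|s|}2\big(1-\zeta(b|s|/h)\big)e^{ix_1/h}G .
\]
Then $\Psi$ is of class $H^2$. Since $|s|\leq\eps|\tau(s)|$, all the terms other than $1_{s<-\delta}\Psi^+$ are supported in $\{3.5\leq x_1\leq9,\ 0\leq x_2\leq10\eps,\ |x''|\leq1\}$. Hence $V=W(s)$ on $\supp\Psi$, and $\Psi=Ae^{i\varphi/h}$ for $2\leq t\leq3$. We extend $\Psi$ to $t\leq2$ by the latter formula.

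\begin{lemm}\label{error}
We have $\|(P-\frac12)\Psi\|_{L^2(t\geq2,\,x_1\leq9)}\lesssim\kappa^{-2}\theta^{1/2}h=o(h)$ as $j\to\infty$.
\end{lemm}

\begin{proof}
As $\Psi\in H^2$, it suffices to compute for $s\neq0$. The eikonal and transport equations for the potential $-\widetilde\eta^2/2$ hold exactly, so that
\[
\Big(-\frac{h^2}2\Delta+W-\frac12\Big)\Psi^\pm=\Big(W+\frac{\widetilde\eta^2}2\Big)\Psi^\pm-\frac{h^2}2e^{i(x_1\pm\phi)/h}\Delta\big(\widetilde\eta^{-1/2}a_j(x_1\mp\tau,x'')\big).
\]
The factor $W+\widetilde\eta^2/2$ is $\CO(b^2)$ and is supported in $|s|\leq2\ell$. By \eqref{choice}, the norm of the first term is at most
\[
Cb^2(\kappa b)^{-1/2}\ell^{1/2}\leq C\kappa^{-1/2}\theta^{1/2}h .
\]
For fixed $s$, the norm in $L^2(dx_1dx'')$ of the Laplacian in the second term is
\[
\CO\big(\widetilde\eta^{-5/2}+1_{|s|\geq r/2}\,\widetilde\eta^{-1/2}s^{-2}\big).
\]
We have $\widetilde\eta\geq\kappa b$ and $\int_{-1}^1ds/\widetilde\eta\leq\int_{-1}^1ds/\eta<\infty$. So the norm of the second term is at most
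\[
Ch^2\big((\kappa b)^{-2}+(\kappa b)^{-1/2}r^{-3/2}\big)=C\big(\kappa^{-2}\theta^2+\kappa^{-1/2}\theta^{1/2}\big)h .
\]
Finally, $\Theta$ is supported in $|s|\leq2h/b\leq r/2$, where $|W|\leq b^2$. Conjugation by $e^{ix_1/h}$ turns $P-\frac12$ into $-\frac{h^2}2\Delta-ih\partial_1+W$. Since $h\leq b^2$, we get $(P-\frac12)\Theta=\CO(bh(\kappa b)^{-3/2})$ for $s\neq0$. The norm of this term is at most
\[
Cbh(\kappa b)^{-3/2}(h/b)^{1/2}=C\kappa^{-3/2}\theta h .
\]
To conclude, note that $\kappa^{-2}\theta^{1/2}\leq j^22^{-j/2}$.
\end{proof}

\subsection{Comparison with the exact solution.}

The function
\[
\widetilde v=\big(1-\zeta(4|x|)\big)v^0+\zeta(4|x|)\big(1-\zeta(x_1-7)\big)\Psi
\]
belongs to $H^2$ and has compact support. By \eqref{far}, \eqref{wkb} and Lemma \ref{error},
\[
(P-\tfrac12)\widetilde v=h^{1/2}S_h+hf_1+hf_2,\qquad\|f_1\|_\alpha\to0,\qquad f_2=-h^{-1}[P,\zeta(x_1-7)]\Psi .
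\]
On $\supp f_2$ we have $8\leq x_1\leq9$. Hence $|\tau(s)|\geq2$ there, and $|s|>\delta$ by \eqref{time}. So $f_2$ is the sum of two plane waves, of momenta $\xi^-=(1,-\eps,0)$ and $\xi^+=(1,\kappa_J\eps,0)$, with amplitudes bounded in $C_0^\infty$. There is thus a compact set $K\subset\{|x|\geq8,\ x\cdot\xi>0\}$ such that
\[
\limsup_{j\to\infty}\|\Op(q)f_2\|_\alpha\leq C\sup_K|q|,\qquad q\in C_0^\infty(\R^{2n}).
\]

Now $\widetilde v-h^{1/2}u_h=h\CR(\frac12)(f_1+f_2)$. Let $\mu'$ be any Wigner measure of this difference. By Proposition \ref{res} and Lemma \ref{wig}, $\mu'$ is outgoing and $\Hp\mu'$ is a finite real measure on $K\cap p^{-1}(\frac12)$. The forward rays issued from this set stay in $\{|x|\geq8\}$, because $x\cdot\xi$ increases. By Lemma \ref{super}, $\mu'=0$ in $\{|x|<8\}$. Consequently
\[
h^{1/2}u_h-\widetilde v\longrightarrow0\quad\text{in }L^2_{\rm loc}(|x|<8).
\]

In $\{|x|<8,\ t>2,\ s>\delta\}$, the function $\widetilde v=\mathsf T\Psi^+$ is a plane wave of momentum $\xi^+$ with amplitude bounded in $C^\infty$. There, $|\Psi^+|^2$ converges uniformly as $j\to\infty$, and the limit is not identically zero. So we can choose $q\geq0$, with spatial support in this set, such that $\int q(x,\xi^+)|\Psi^+|^2dx\to1$. We obtain
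\[
h_j\<\Op(q)u_{h_j},u_{h_j}\>=\frac{4\kappa_j}{(1+\kappa_j)^2}+o(1).
\]
Every number in $[0,1]$ is a limit point of the right hand side. This proves Theorem \ref{sharp} b). \qed

\section{Proof of Proposition \ref{weak}.}\label{s5}

We indicate the source by a superscript. Let $\phi\in C_0^\infty(\R^n)$. In Section \ref{s35} we saw that $w_h^\phi$ is bounded in $B^*$, and that every sequence $h\to0$ has a subsequence along which it tends weakly-$*$ to $\wo^\phi$. So the whole family converges. For $S\in B$, the symmetry of the resolvents, extended by density, gives
\[
\int w_h^S\,\phi=\int S\,w_h^\phi\longrightarrow\int S\,\wo^\phi=\int\wo^S\,\phi ,
\]
which is the proposition. \qed

\section{Equivalence between hypothesis (H7) and uniqueness.}\label{s6}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{super}, any positive Radon measure satisfying i)--iii) has the form \eqref{rep}. Under (H7), $\Pi$ is determined by $\nu_S$, so there is only one such measure. By \eqref{bound}, every sequence $h\to0$ has a subsequence which defines a limit measure. Hence the whole family converges.

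Conversely, suppose that i)--iii) have only one positive solution. Let $c=2\im E_1$ and $\Gamma_\xi=\Gamma(\{(0,\xi)\})$. For any Borel selection $\xi\mapsto\gamma_\xi\in\Gamma_\xi$, the formula
\[
\<q,\mu\>=\int I_q(\gamma_\xi)\,d\nu_S
\]
defines a positive Radon measure. It satisfies i) and ii) by Lemma \ref{escape}, and iii) because $I_{cq-\Hp q}(\gamma)=q(\gamma(0))$. The sets $\Gamma_\xi$ are nonempty and compact, and $\xi\mapsto\Gamma_\xi$ has a compact graph. By the measurable maximum theorem \cite[Theorem 18.19]{AB}, for each real $q$ there is a Borel selection which maximizes $I_q$ on every $\Gamma_\xi$, and another which minimizes it. Both give the same measure. So $I_q$ is constant on $\Gamma_\xi$ for $\nu_S$-almost every $\xi$. Using a countable dense family of $q$, we see that, for almost every $\xi$, any two rays $\gamma_1,\gamma_2\in\Gamma_\xi$ define the same measure $q\mapsto I_q(\gamma_i)$.

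A forward ray is proper by Lemma \ref{escape}. It is also injective, since a loop could be repeated to give a bounded ray. So $\gamma_1$ and $\gamma_2$ are homeomorphisms from $[0,+\infty[$ onto the support of this measure, and $\gamma_2=\gamma_1\circ\vartheta$ for an increasing homeomorphism $\vartheta$ of $[0,+\infty[$. Computing the measure of $\gamma_2([0,t])$ in two ways, we get $\int_0^te^{-cs}ds=\int_0^{\vartheta(t)}e^{-cs}ds$. Thus $\vartheta(t)=t$, and (H7) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} a)]
We recall the second-order Osgood argument (see \cite{Mi,CISS}). Let $x(t)$ and $y(t)$ be the spatial projections of two forward rays with the same initial point. On a bounded time interval we have, for some $C>0$,
\[
|x(t)-y(t)|\leq d(t):=C\int_0^t(t-s)\,\omega(|x(s)-y(s)|)\,ds .
\]
Here $d(0)=d'(0)=0$, $d'\geq0$ and $d''\leq C\omega(d)$. Multiplying by $d'$ and integrating, we find $(d')^2\leq2Cd\,\omega(d)$. If $d(t)>0$ for some $t$, then
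\[
\int_0^{d(t)}\frac{dr}{\sqrt{r\omega(r)}}\leq\sqrt{2C}\,t,
\]
which contradicts \eqref{osg}. So the two rays coincide, and Theorem \ref{main} applies.
\end{proof}

\end{document}
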